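\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\renewcommand{\O}{\mathcal O}
\renewcommand{\P}{\mathcal P}
\newcommand{\C}{\mathfrak C}
\newcommand{\cc}{\mathfrak c}
\newcommand{\Op}{\mathsf{Op}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\cof}{\text{-cof}}
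\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\colim}{colim}

\title{Model structures on equivariant operads with fixed colors:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonventre and Pereira showed that equivariant operads with a fixed $G$-set of
colors carry model structures determined by families of subgroups. We give a
short proof of their theorem, for all the base categories that it covers. The
proof uses no trees and no model structures on wreath products, and it applies
to algebras over any colored operad. The same method proves their theorem on
underlying cofibrancy for pseudo indexing systems.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a new proof of the main theorem of Bonventre and Pereira
\cite{BP22} on the homotopy theory of \emph{equivariant colored operads}.

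To fix ideas, let $G$ be a finite group and $\O$ a single-colored operad in
simplicial $G$-sets, so that $G\times\Sigma_n$ acts on $\O(n)$. By the work of
Blumberg and Hill \cite{BH15}, the norm maps on an $\O$-algebra are parametrized
by the spaces $\O(n)^\Lambda$, where $\Lambda\le G\times\Sigma_n$ meets
$\Sigma_n$ trivially. One therefore wants model structures in which weak
equivalences are tested on the fixed points of prescribed subgroups of the groups
$G\times\Sigma_n$. For one color these were built in \cite{BP21} and \cite{GW18}.
For a $G$-set of colors they were built in \cite{BP22}, with $\sSet$ replaced by
any monoidal model category $\V$ satisfying five axioms.

For $\V=\sSet$ one can use a path object argument, as in \cite{GW18}. The axioms
do not provide the monoidal fibrant replacement that this argument needs, so in
general one must show directly that attaching a trivial cell to an operad is a
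weak equivalence. In \cite{BP22} this is done in three stages. Operads are
described by a monad fibered over sets of colors. Cell attachments are filtered
by means of alternating trees, which occupies most of a long appendix. Finally,
the layers are controlled by a theorem on pushout powers of \emph{equivariant}
maps, for families of subgroups in wreath products of groupoids.

All three stages can be avoided. A generating cell is given by a subgroup
$\Lambda$ and a map $u$ of $\V$ that carries \emph{no group action}. If we regard
equivariant operads as algebras over a larger operad, then attaching this cell
has a filtration with layers
\begin{equation}\label{LAYER EQ}
   (M_n/\Lambda^n)\otimes_{\Sigma_n}u^{\square n},
\end{equation}
where $M_n$ is an entry of an enveloping operad and $u^{\square n}$ is the
$n$-fold pushout product. The groups $\Lambda$ and $G$ act only on the
coefficient $M_n$. One of the axioms says that $u^{\square n}$ is built from cells
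$\Sigma_n/H\cdot j$, with $j$ a generating trivial cofibration. Hence
\eqref{LAYER EQ} is built from maps $X\otimes j$, and these are exactly what
another axiom controls. Nothing needs to be known about $M_n$.

The tools are classical. Enveloping operads go back to Getzler and Jones
\cite{GJ94}, and we construct them as in \cite{BM09}. For trivial $\Lambda$ the
filtration is that of Elmendorf and Mandell \cite{EM06} and Harper \cite{Har09};
see \cite[\S4.3]{WY18} for colored operads and \cite[Lemma A.3]{CFM21} for a
version on the level of enveloping operads. Pavlov and Scholbach \cite{PS18} lift
projective model structures under a hypothesis on the maps
$Y\otimes_{\Sigma_n}u^{\square n}$, and theirs is the argument closest to ours.
For algebras in particular equivariant and global settings, see Barrero
\cite{Bar21} and Lenz \cite{Len22}. What is added here is the absorption of the
isotropy into the coefficient, and the resulting direct use of the axioms of
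\cite{BP22}. We prove the filtration in full, and use no result of \cite{BP22} or
\cite{BP21}.

\subsection{Main Results}

Let $\C$ be a $G$-set. A \emph{profile} of arity $n$ is a tuple
$c=(\cc_1,\dots,\cc_n;\cc_0)$ of elements of $\C$. The group $G\times\Sigma_n$
acts on such tuples by
\[
 (g,\sigma)c=(g\cc_{\sigma^{-1}(1)},\dots,g\cc_{\sigma^{-1}(n)};g\cc_0),
\]
and $\Aut(c)$ denotes the stabilizer of $c$. (We identify the group
$\Sigma_n^{op}$ of \cite{BP22} with $\Sigma_n$ by inversion.) An object of
$\Op^G_\C(\V)$ is a $\C$-colored symmetric operad $\O$ in $\V$ with a $G$-action,
by operad maps, that induces the given action on colors. Morphisms are
equivariant and fix the colors. In particular, $\Aut(c)$ acts on $\O(c)$.

\begin{definition}
A \emph{$(G,\Sigma)$-family} $\F$ consists of a set $\F_n$ of subgroups of
$G\times\Sigma_n$ for each $n\ge0$, closed under conjugation and passage to
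subgroups. For $c$ of arity $n$ we put
$\F_c=\{\Lambda\in\F_n\mid\Lambda\le\Aut(c)\}$.
\end{definition}

For a class of maps $\K$, let $\K\cof$ be its closure under pushouts, transfinite
composites and retracts. For a finite group $\Gamma$, the \emph{genuine} model
structure on $\V^\Gamma$, if it exists, is the one whose weak equivalences and
fibrations are detected by the functors $(-)^H$ for all $H\le\Gamma$.

\begin{mainthm}[{\cite[Thm.~I]{BP22}}]\label{THMI}
Let $G$ be a finite group, $\C$ a $G$-set and $\F$ a $(G,\Sigma)$-family. Let
$\V$ be $\sSet$ or, more generally, any category with the following properties.
\begin{enumerate}[(i)]
\item $\V$ is a cofibrantly generated model category, and its generating
cofibrations $\I$ and generating trivial cofibrations $\J$ have small domains.
\item The genuine model structure on $\V^\Gamma$ exists for every finite group
$\Gamma$.
\item $\V$ is a closed symmetric monoidal model category whose unit is cofibrant.
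\item \emph{(Global monoid axiom.)} For every finite group $\Gamma$, the maps in
$\{X\otimes j\mid X\in\V^\Gamma,\ j\in\J\}\cof$ are genuine weak equivalences.
\item \emph{(Cofibrant symmetric pushout powers.)} If $u$ is a (trivial)
cofibration and $n\ge1$, then $u^{\square n}$ is a genuine (trivial) cofibration
in $\V^{\Sigma_n}$.
\end{enumerate}
Then $\Op^G_\C(\V)$ has a model structure, the \emph{$\F$-model structure}, in
which $\O\to\P$ is a weak equivalence (resp.\ fibration) if and only if
$\O(c)^\Lambda\to\P(c)^\Lambda$ is one in $\V$ for all profiles $c$ and all
$\Lambda\in\F_c$.
\end{mainthm}

Forgetting units and composition gives the category $\Sym^G_\C(\V)$ of
equivariant symmetric sequences, whose $\F$-model structure is defined by the
same conditions.

\begin{mainthm}[{\cite[Thm.~II]{BP22}}]\label{THMII}
In the situation of Theorem~\ref{THMI}, suppose that $\F$ is a pseudo indexing
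system (Definition~\ref{PIS DEF}). Then the forgetful functor
$\Op^G_\C(\V)\to\Sym^G_\C(\V)$ takes cofibrations between cofibrant objects to
cofibrations between cofibrant objects.
\end{mainthm}

Theorem~\ref{THMI} is proved in \S\ref{MODEL SEC} as a case of
Proposition~\ref{GENERAL PROP}, which concerns algebras over an arbitrary colored
operad. Theorem~\ref{THMII} is proved in \S\ref{PIS SEC}.

\begin{remark}
The proof of Theorem~\ref{THMI} uses neither the pushout product axiom nor the
cofibrancy of the unit, and it uses (v) only for $u\in\J$. On the other hand,
\cite{BP22} contains a refinement of Theorem~\ref{THMII} in which the source is
only assumed cofibrant as a symmetric sequence. We do not address that refinement.
\end{remark}

\subsection{Examples}\label{EX SEC}

Examples of categories satisfying (i)--(v) are listed in \cite[\S1.2]{BP22}.
Since $\sSet$ is named in Theorem~\ref{THMI}, we include the standard
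verification for it. Conditions (i) and (iii) are classical.

Fixed points of a finite group preserve filtered colimits and pushouts along
monomorphisms. So the equivariant monomorphisms that are weak equivalences on all
fixed points are closed under pushouts, transfinite composites and retracts. They
include the maps $X\times j$, because $(X\times j)^H=X^H\times j$. This proves
(iv). Taking $X=\Gamma/H$ and applying Proposition~\ref{TRANSFER PROP} gives (ii).

Every equivariant monomorphism is a genuine cofibration, as one sees by attaching
orbits of nondegenerate simplices. For a monomorphism $u\colon A\to B$, the map
$u^{\square n}$ is the inclusion into $B^n$ of the tuples with some coordinate in
$A$. If $H\le\Sigma_n$ has $k$ orbits on $\{1,\dots,n\}$, then
$(u^{\square n})^H\cong u^{\square k}$. Since $k\ge1$, this is a weak equivalence
whenever $u$ is, which proves (v).

\subsection{Outline}

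In \S\ref{PRE SEC} we view equivariant operads as algebras and recall enveloping
operads. In \S\ref{FREE SEC} we establish the filtration \eqref{LAYER EQ}. In
\S\ref{MAIN SEC} we deduce the two theorems.

\section{Preliminaries}\label{PRE SEC}

In this section and the next, $\V$ is any bicomplete closed symmetric monoidal
category, with unit $1$. We write $E\cdot X$ for the coproduct of copies of $X$
indexed by a set $E$, and $X/K$ for the orbits of a group action. We sometimes
describe maps out of tensor products by formulas in elements. Each variable
occurs exactly once on each side of such a formula, so that it makes sense in
$\V$.

\subsection{Equivariant operads as algebras}\label{ALG SEC}

Let $Q$ be a symmetric operad in $\V$ colored by a set $S$. To keep them apart
from the elements of $\C$, we call the elements of $S$ \emph{sorts}. The entries
of $Q$ are written $Q(x;d)$, with $x$ a word in $S$ and $d\in S$. We use the
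following standard facts; see \cite[\S1]{BM07} and \cite[\S3]{PS18}. The category
$\Alg_Q$ is bicomplete and monadic over $\V^S$. Its limits, filtered colimits and
reflexive coequalizers are computed in $\V^S$. The free algebra on $X\in\V^S$ is
\begin{equation}\label{FREEALG EQ}
 TX(d)=\coprod_{n\ge0}\Big(\coprod_{w\in S^n}
 Q(w;d)\otimes X(w_1)\otimes\dots\otimes X(w_n)\Big)\Big/\Sigma_n .
\end{equation}

\begin{lemma}\label{PRES LEM}
There is an operad $Q^G_\C$ in sets, whose sorts are the profiles, such that
$\Op^G_\C(\V)$ is the category of algebras over $Q^G_\C\cdot1$. Its unary
operations include the maps $\O(c)\to\O(\gamma c)$ for
$\gamma\in G\times\Sigma_n$.
\end{lemma}

\begin{proof}
An object of $\Op^G_\C(\V)$ is a family of objects $\O(c)$ with maps
\[
 \O(c)\to\O(\gamma c),\qquad 1\to\O(\cc;\cc),\qquad
 \O(c)\otimes\O(c')\to\O(c\circ_ic').
\]
The axioms say that the first maps form an action, that the usual operad
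identities hold, and that $G$ preserves units and compositions. Each axiom
equates two composites in which every variable occurs exactly once. Let $Q^G_\C$
be the operad with these generators and relations. A $(Q^G_\C\cdot1)$-algebra
structure on $X$ is a map from $Q^G_\C$ to the operad of sets
$(w;d)\mapsto\V(\bigotimes_iX(w_i),X(d))$, that is, a choice of maps as above
satisfying the axioms. A map of families commutes with all operations if and only
if it commutes with the generators.
\end{proof}

Taking $G$ trivial, we see that the category $\Op_S(\V)$ of $S$-colored operads
is cocomplete, with filtered colimits and reflexive coequalizers computed
entrywise. The same then holds for the undercategory $Q\downarrow\Op_S(\V)$.

\subsection{Enveloping operads}

For an operad $R\in\Op_S(\V)$, write $R_0=R(\,;-)\in\V^S$ for its
\emph{constants}. If $R$ is an operad under $Q$, then $R_0$ is a $Q$-algebra.
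Given $X\in\V^S$, put
\begin{equation}\label{ADJOIN EQ}
 R\langle X\rangle(x;d)=\coprod_{n\ge0}\Big(\coprod_{w\in S^n}
 R(x,w;d)\otimes X(w_1)\otimes\dots\otimes X(w_n)\Big)\Big/\Sigma_n .
\end{equation}
We write $(r;\xi_1,\dots,\xi_n)$ for an element, and think of it as the operation
$r$ with the $\xi_i$ placed in its last $n$ inputs. These objects form an operad:
one composes in $R$ and keeps each $\xi_i$ in its input. The summand $n=0$ gives
a map $R\to R\langle X\rangle$, and $\xi\mapsto(\mathrm{id};\xi)$ gives a map
$X\to R\langle X\rangle_0$.

The operad $R\langle X\rangle$ is obtained by freely adjoining $X$ to the
constants of $R$. That is, an operad map $\varphi\colon R\to P$ and a map
$\psi\colon X\to P_0$ extend uniquely to an operad map $R\langle X\rangle\to P$,
namely
\begin{equation}\label{EXTEND EQ}
 (r;\xi_1,\dots,\xi_n)\longmapsto\varphi(r)(-,\psi\xi_1,\dots,\psi\xi_n).
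\end{equation}
Indeed, this is an operad map by associativity and equivariance in $P$. It is the
only extension because $(r;\xi_1,\dots,\xi_n)$ is the composite of $r$ with the
constants $(\mathrm{id};\xi_i)$.

\begin{lemma}[cf.\ {\cite[\S1]{BM09}}]\label{ENV LEM}
The functor $(-)_0\colon Q\downarrow\Op_S(\V)\to\Alg_Q$ has a left adjoint
$\O\mapsto Q_\O$, and the unit $\O\to(Q_\O)_0$ is an isomorphism.
\end{lemma}

\begin{proof}
Comparing \eqref{FREEALG EQ} with \eqref{ADJOIN EQ} gives
$Q\langle X\rangle_0=TX$. By the universal property above, passing to constants
is a bijection from maps $Q\langle X\rangle\to P$ under $Q$ to algebra maps
$TX\to P_0$. Hence the reflexive pair $TT\O\rightrightarrows T\O$, whose
coequalizer is $\O$, lifts uniquely to a reflexive pair
$Q\langle T\O\rangle\rightrightarrows Q\langle\O\rangle$. Let $Q_\O$ be the
coequalizer of the lift. It represents $P\mapsto\Alg_Q(\O,P_0)$. Since reflexive
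coequalizers are computed entrywise, its algebra of constants is $\O$.
\end{proof}

One calls $Q_\O$ the \emph{enveloping operad} of $\O$. By adjointness, the
enveloping operad of the initial algebra is $Q$, and each functor
$\O\mapsto Q_\O(x;d)$ preserves filtered colimits.

\section{Free extensions with isotropy}\label{FREE SEC}

This section describes the effect of attaching one cell to a $Q$-algebra. We
begin by specifying the cells.

\begin{definition}
A \emph{marked sort} $t=(c,\Lambda)$ consists of a sort $c$, a finite group
$\Lambda$, and a homomorphism from $\Lambda$ to the monoid of unary operations
$1\to Q(c;c)$.
\end{definition}

The group $\Lambda$ then acts on $\O(c)$ for each algebra $\O$, and on each input
or output of sort $c$ of an operad under $Q$. We regard an object $X$ of $\V$ as
an object of $\V^S$ concentrated in sort $c$. The algebra $TX$ represents
$\O\mapsto\V(X,\O(c))$, so $\Lambda$ acts on it. Its orbits $L_tX=TX/\Lambda$,
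formed in $\Alg_Q$, define a left adjoint to $\O\mapsto\O(c)^\Lambda$.

Given a map $u\colon A\to B$ in $\V$ and a $\Lambda$-invariant map
$\alpha\colon A\to\O(c)$, we write
\[
 \O[u]=\O\amalg_{L_tA}L_tB
\]
for the resulting pushout of algebras. For Theorem~\ref{THMI} the next lemma is
needed only when $x$ is empty, in which case it describes $\O(d)\to\O[u](d)$.

\begin{lemma}\label{KEY LEM}
Let $R=Q_\O$ and $R'=Q_{\O[u]}$. Fix a word $x$ and a sort $d$, and put
$M_n=R(x,c^n;d)$, where $c^n$ is the word $c,\dots,c$ of length $n$. Then
$R(x;d)\to R'(x;d)$ is the composite of a sequence
$Z_0\to Z_1\to Z_2\to\cdots$ in which $Z_{n-1}\to Z_n$ is a pushout of
\[
 (M_n/\Lambda^n)\otimes_{\Sigma_n}u^{\square n}.
\]
The sequence and the pushout squares are natural with respect to permutations of
$x$, and to unary operations of $Q$ applied at $d$ or at the inputs $x$.
\end{lemma}

\begin{proof}
We present $R'$ as a coequalizer, read off the maps out of $R'(x;d)$, and
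construct these maps one degree at a time.

\smallskip\noindent\emph{Step 1.}
By adjointness, a map $R'\to P$ under $Q$ is a map $\varphi\colon R\to P$ under
$Q$ together with a map $\beta\colon B\to P_0(c)$ such that
$\beta u=\varphi\alpha$ and $\lambda\beta=\beta$ for all $\lambda\in\Lambda$.
Hence $R'$ is the coequalizer of the two maps under $R$
\[
 \partial_0,\partial_1\colon R\langle A\amalg\Lambda\cdot B\rangle
 \rightrightarrows R\langle B\rangle
\]
given on the adjoined constants by
\[
 \partial_0(a)=(\mathrm{id};ua),\qquad \partial_1(a)=\alpha a,\qquad
 \partial_0(\lambda,b)=(\mathrm{id};b),\qquad \partial_1(\lambda,b)=(\lambda;b).
\]
The copy of $B$ indexed by the identity $e\in\Lambda$ gives a common section. So
this coequalizer is computed entrywise.

\smallskip\noindent\emph{Step 2.}
Write $r\circ_i$ for composition into the $i$-th of the last $n$ inputs of
$r\in M_n$. We claim that a map $R'(x;d)\to Y$ in $\V$ is the same as a sequence
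of maps $f_n\colon M_n\otimes B^{\otimes n}\to Y$, $n\ge0$, such that for all
$1\le i\le n$ and $\lambda\in\Lambda$:
\begin{enumerate}[(a)]
\item $f_n$ is invariant under the diagonal action of $\Sigma_n$;
\item $f_n(r\circ_i\lambda;b_1,\dots,b_n)=f_n(r;b_1,\dots,b_n)$;
\item $f_n(r;b_1,\dots,b_{i-1},ua,b_{i+1},\dots,b_n)
      =f_{n-1}(r\circ_i\alpha a;b_1,\dots,b_{i-1},b_{i+1},\dots,b_n)$.
\end{enumerate}
By \eqref{ADJOIN EQ}, sequences satisfying (a) are the maps
$f\colon R\langle B\rangle(x;d)\to Y$. The object
$(A\amalg\Lambda\cdot B)^{\otimes n}$ is a coproduct of tensor products, in which
each factor is either $A$ or one of the copies of $B$. Consider the equation
$f\partial_0=f\partial_1$ on each summand, using \eqref{EXTEND EQ}. If all factors
except the $i$-th are the $e$-th copy of $B$, the equation is (b) or (c). On an
arbitrary summand it follows by applying (b) or (c) to one factor at a time. This
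proves the claim.

\smallskip\noindent\emph{Step 3.}
We construct by induction an object $Z_n$ representing the finite sequences
$(f_0,\dots,f_n)$ that satisfy (a)--(c). Take $Z_0=M_0$. Suppose that $Z_{n-1}$
has been constructed, with universal sequence $(z_0,\dots,z_{n-1})$.

For $U\subseteq\{1,\dots,n\}$, let $B_U$ be the $n$-fold tensor product with $A$
in the positions in $U$ and $B$ in the others. The domain $D_n$ of
$u^{\square n}$ is the colimit of the $B_U$ with $U\ne\emptyset$, along the maps
$B_{U\cup\{i\}}\to B_U$ induced by $u$. For $U\neq\emptyset$, define
\[
 h_U\colon M_n\otimes B_U\longrightarrow Z_{n-1}
\]
by substituting the constants $\alpha a_i$ into the inputs $i\in U$ and then
applying $z_{n-|U|}$. Condition (c) for $z_{n-|U|}$ says that $h_U$ restricts to
$h_{U\cup\{i\}}$, because the order in which constants are substituted into an
operation of $R$ does not matter. So the $h_U$ assemble to a map
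$h\colon M_n\otimes D_n\to Z_{n-1}$.

By (a), a permutation $\sigma$ carries $h_U$ to $h_{\sigma U}$, so $h$ is
$\Sigma_n$-invariant. Moreover, $h_U$ is invariant under the action of $\Lambda$
on the $i$-th input. For $i\notin U$ this is (b), and for $i\in U$ it holds
because $\lambda\alpha=\alpha$. Thus $h$ descends to the left-hand map in the span
\[
 Z_{n-1}\longleftarrow(M_n/\Lambda^n)\otimes_{\Sigma_n}D_n
 \longrightarrow(M_n/\Lambda^n)\otimes_{\Sigma_n}B^{\otimes n}.
\]
Let $Z_n$ be the pushout. A map $Z_n\to Y$ consists of a map
$g\colon Z_{n-1}\to Y$ and a map $f_n$ satisfying (a) and (b), such that $f_n$
agrees with $gh$ on $M_n\otimes D_n$. The maps $B_{\{i\}}\to D_n$ are jointly
epimorphic, and agreement on $M_n\otimes B_{\{i\}}$ is exactly condition (c) for
$f_n$ and $f_{n-1}=gz_{n-1}$. This completes the induction.

By Step 2, $\colim_nZ_n=R'(x;d)$, and the map from $Z_0$ is the one induced by
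$R\to R'$. The construction involves only the last $n$ inputs of $M_n$. It
therefore commutes with operations performed at $x$ and $d$, which gives the
naturality.
\end{proof}

\section{Model structures on equivariant operads}\label{MAIN SEC}

We now prove the two theorems. The only result on model categories that we need,
beyond the small object argument, is Kan's transfer theorem
\cite[Thm.~11.3.2]{Hir03}. We apply it to a product of copies of $\V$
\cite[Prop.~11.1.10]{Hir03}, where it reads as follows.

\begin{proposition}\label{TRANSFER PROP}
Let $\V$ be a cofibrantly generated model category, $\mathcal N$ a bicomplete
category, and $L_t\colon\V\rightleftarrows\mathcal N\colon U_t$ a set of
adjunctions. Suppose that the maps in $\bigcup_tL_t\I$ and $\bigcup_tL_t\J$ have
small domains, and that every $U_s$ takes relative
$(\bigcup_tL_t\J)$-cell complexes to weak equivalences. Then these two sets
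generate a model structure on $\mathcal N$, whose weak equivalences and
fibrations are jointly detected by the $U_t$.
\end{proposition}

\subsection{Existence of the model structures}\label{MODEL SEC}

For a set $\K$ of maps in $\V$ and a finite group $\Gamma$, put
$\K_\Gamma=\{\Gamma/H\cdot k\mid H\le\Gamma,\ k\in\K\}$. Under (i) and (ii), the
small object argument shows that the genuine cofibrations and genuine trivial
cofibrations of $\V^\Gamma$ are $\I_\Gamma\cof$ and $\J_\Gamma\cof$.

Suppose that $N\in\V^\Gamma$ has a commuting right action of $\Sigma_n$. The
functor $N\otimes_{\Sigma_n}(-)\colon\V^{\Sigma_n}\to\V^\Gamma$ preserves
colimits and takes $\Sigma_n/H\cdot k$ to $(N/H)\otimes k$. Therefore
\begin{equation}\label{ORBIT EQ}
 f\in\K_{\Sigma_n}\cof\quad\Longrightarrow\quad
 N\otimes_{\Sigma_n}f\in\{(N/H)\otimes k\mid H\le\Sigma_n,\ k\in\K\}\cof .
\end{equation}

\begin{proposition}\label{GENERAL PROP}
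Let $\V$ satisfy (i), and let it have a closed symmetric monoidal structure
satisfying (iv). Suppose that $j^{\square n}\in\J_{\Sigma_n}\cof$ for all
$j\in\J$ and $n\ge1$. Let $Q$ be any colored operad in $\V$, and $\T$ any set of
marked sorts. Then $\Alg_Q$ has a model structure whose weak equivalences and
fibrations are detected by the functors $\O\mapsto\O(c)^\Lambda$ for
$(c,\Lambda)\in\T$. It is generated by the sets $L_t\I$ and $L_t\J$ for $t\in\T$.
\end{proposition}

\begin{proof}
We apply Proposition~\ref{TRANSFER PROP}. For $t=(c,\Lambda)$ we have
$\Alg_Q(L_tA,\O)=\V(A,\O(c))^\Lambda$. Filtered colimits of algebras are computed
in $\V^S$, and filtered colimits of sets commute with fixed points of finite
groups. So $L_tA$ is small whenever $A$ is.

Fix $(d,\Gamma)\in\T$, and let $\mathcal A$ be the class
$\{X\otimes j\mid X\in\V^\Gamma,\ j\in\J\}\cof$. Let $\O\to\O[u]$ be a pushout of
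$L_tu$, with $t\in\T$ and $u\in\J$. By Lemma~\ref{KEY LEM} with $x$ empty, the map
$\O(d)\to\O[u](d)$ of $\V^\Gamma$ is a countable composite of pushouts of the maps
$(M_n/\Lambda^n)\otimes_{\Sigma_n}u^{\square n}$ with $n\ge1$. These lie in
$\mathcal A$ by \eqref{ORBIT EQ}, and hence so does $\O(d)\to\O[u](d)$.
Evaluation at $d$ preserves transfinite composites, so it takes every relative
$(\bigcup_tL_t\J)$-cell complex into $\mathcal A$. By (iv), maps in $\mathcal A$
are weak equivalences on $\Gamma$-fixed points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THMI}]
Conditions (i)--(v) imply the hypotheses of Proposition~\ref{GENERAL PROP}, and
they hold for $\sSet$ by \S\ref{EX SEC}. Apply the proposition to the operad
$Q=Q^G_\C\cdot1$ of Lemma~\ref{PRES LEM} and the set
$\T=\{(c,\Lambda)\mid\Lambda\in\F_c\}$.
\end{proof}

\begin{remark}
Above, ``small'' means small relative to all maps. Under (ii)--(v) it is enough
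for the domains in (i) to be small relative to
$\{X\otimes i\mid X\in\V,\ i\in\I\}\cof$. Indeed, Lemma~\ref{KEY LEM} and
\eqref{ORBIT EQ}, with $\Gamma$ trivial and $\K=\I$, show that all the relative
cell complexes in question lie sortwise in this class. This is the form of
smallness available for compactly generated spaces.
\end{remark}

\subsection{Pseudo indexing systems and underlying cofibrancy}\label{PIS SEC}

The aim of this subsection is Theorem~\ref{THMII}. As in the non-equivariant
argument of \cite[\S5]{BM03}, we prove by induction on cells a statement about the
whole enveloping operad; see \cite{Mar26} for a related equivariant induction.
Trees appear only in the hypothesis on $\F$ and in the base case, which is a
statement about sets.

Trees are finite and rooted. Vertices without inputs are allowed, as is the tree
with one edge and no vertex. Since $\F_n$ is closed under conjugation, it makes
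sense to ask whether a subgroup of $G\times\Aut(E)$ lies in $\F$, for any finite
set $E$. The following is the explicit form of the definition given in
\cite[\S5.3]{BP22}.

\begin{definition}\label{PIS DEF}
A $(G,\Sigma)$-family $\F$ is a \emph{pseudo indexing system} if the following
holds for every tree $\tau$ and every subgroup $D\le G\times\Aut(\tau)$. Suppose
that, for each vertex $v$, the stabilizer $D_v$ has image in
$G\times\Aut(\text{inputs of }v)$ lying in $\F$. Then the image of $D$ in
$G\times\Aut(\text{leaves of }\tau)$ lies in $\F$.
\end{definition}

From now on $\V$, $Q$ and $\T$ are as in the proof of Theorem~\ref{THMI}, and
$\F$ is a pseudo indexing system.

\begin{definition}
Let $t_i=(c_i,\Lambda_i)\in\T$ for $1\le i\le m$, where $m\ge0$. Let
$H\le\Sigma_m$ be a subgroup such that $t_{h(i)}=t_i$ for all $h\in H$ and all
$i$. We call the pair
\[
 (x,K),\qquad x=(c_1,\dots,c_m),\qquad
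 K=H\ltimes(\Lambda_1\times\dots\times\Lambda_m),
\]
a \emph{marked word}.
\end{definition}

For $R$ under $Q$, the group $K$ acts on the inputs of $R(x;d)$, and $R(x;d)/K$ is
an object of $\V^{\Aut(d)}$. If $(c,\Lambda)\in\T$ and $H'\le\Sigma_n$, then
\begin{equation}\label{CONCAT EQ}
 \big((x,c^n),\ K\times(H'\ltimes\Lambda^n)\big)
\end{equation}
is again a marked word.

The next lemma rests on the usual computation of isotropy in a free operad; for
graph subgroups, compare \cite{Rub21}.

\begin{lemma}\label{ISOTROPY LEM}
For every marked word $(x,K)$ and every profile $d$, the isotropy groups of the
$\Aut(d)$-set $Q^G_\C(x;d)/K$ lie in $\F_d$.
\end{lemma}

\begin{proof}
Let $W$ be the equivariant symmetric sequence of sets that has one orbit
$(G\times\Sigma_n)/\Lambda$ for each $t=(c,\Lambda)\in\T$, where $n$ is the arity
of $c$, with base point $w_t\in W(c)$. All isotropy groups of $W$ lie in $\F$. Let
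$P$ be the free $\C$-colored operad of sets on $W$. The action of $G$ on $\C$ and
$W$ makes $P$ an equivariant operad, and so a $Q^G_\C$-algebra. Evaluation
$q\mapsto q(w_{t_1},\dots,w_{t_m})$ is $K$-invariant, and gives an
$\Aut(d)$-equivariant map $Q^G_\C(x;d)/K\to P(d)$. It therefore suffices to show
that the isotropy groups of $P$ lie in $\F$.

An element of $P$ is an isomorphism class $[\tau,\delta,\ell]$. Here $\tau$ is a
tree, $\ell$ is a numbering of its leaves, and the decoration $\delta$ gives each
edge a color and each vertex $v$ an element $\delta_v$ of $W$, with inputs indexed
by those of $v$ and with matching colors. The group $G\times\Aut(\tau)$ acts on
the decorations of $\tau$. Let $D$ be the stabilizer of $\delta$.

We have $(g,\sigma)[\tau,\delta,\ell]=[\tau,g\delta,\sigma\ell]$. So $(g,\sigma)$
fixes this element if and only if some $(g,\phi)\in D$ induces $\sigma$ on the
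leaves. In other words, the isotropy group is the image of $D$ in
$G\times\Aut(\text{leaves of }\tau)$. Each $D_v$ fixes $\delta_v$, so its image in
$G\times\Aut(\text{inputs of }v)$ lies in $\F$. Definition~\ref{PIS DEF} now gives
the result.
\end{proof}

Proposition~\ref{GENERAL PROP}, applied to operads with only unary operations,
provides the $\F$-model structure on $\Sym^G_\C(\V)$. It also provides the
$\F_d$-model structure on $\V^{\Aut(d)}$, with generating cofibrations
$\Aut(d)/\Lambda\cdot i$ for $\Lambda\in\F_d$ and $i\in\I$. The former is
equivalent to the product of the latter over orbit representatives $d$. So
cofibrations of symmetric sequences can be checked one profile at a time.

For $i,i'\in\I$, the map
$(\Aut(d)/\Lambda\cdot i')\mathbin\square i=\Aut(d)/\Lambda\cdot(i'\mathbin\square i)$
is an $\F_d$-cofibration by the pushout product axiom. It follows that
\begin{equation}\label{TENSOR EQ}
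 X\text{ is $\F_d$-cofibrant and }i\in\I\quad\Longrightarrow\quad
 X\otimes i\text{ is an $\F_d$-cofibration.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{THMII}]
Consider the functors
\[
 \Phi\colon\Op^G_\C(\V)\to\V^{\Aut(d)},\qquad\Phi(\O)=Q_\O(x;d)/K,
\]
one for each marked word $(x,K)$ and profile $d$. They preserve filtered
colimits. Call an object \emph{good} if every $\Phi$ takes it to an
$\F_d$-cofibrant object, and a map \emph{good} if every $\Phi$ takes it to an
$\F_d$-cofibration. For the empty word $\Phi(\O)=\O(d)$. So it suffices to show
that cofibrant objects, and cofibrations between them, are good.

The initial object is good. Indeed, its enveloping operad is $Q^G_\C\cdot1$, so
this follows from Lemma~\ref{ISOTROPY LEM} and the cofibrancy of the unit.

Next, let $\O$ be good, and let $\O\to\O[u]$ be a pushout of $L_tu$, with
$t=(c,\Lambda)\in\T$ and $u\in\I$. By (v), $u^{\square n}\in\I_{\Sigma_n}\cof$.
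Take $K$-orbits in Lemma~\ref{KEY LEM} and apply \eqref{ORBIT EQ}. This shows that
$\Phi(\O)\to\Phi(\O[u])$ is built, by pushouts, transfinite composites and
retracts, from the maps
\[
 \Big(Q_\O(x,c^n;d)\big/\big(K\times(H'\ltimes\Lambda^n)\big)\Big)\otimes i,
 \qquad n\ge1,\quad H'\le\Sigma_n,\quad i\in\I .
\]
The left factor is $\F_d$-cofibrant, since $\O$ is good and \eqref{CONCAT EQ} is a
marked word. By \eqref{TENSOR EQ}, the map $\O\to\O[u]$ is good, and hence so is
the object $\O[u]$.

By transfinite induction, every relative cell complex with good source is good.
Any cofibration is a retract of a relative cell complex with the same source.
Thus a cofibration with good source is good and has good target. Applying this to
maps out of the initial object shows that cofibrant objects are good. Applying it
once more shows that cofibrations between them are good.
\end{proof}

\end{document}
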